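\documentclass[11pt, reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{thma}{Theorem}

\newcommand{\cM}{\EuScript{M}}
\newcommand{\cH}{\EuScript{H}}
\newcommand{\cV}{\EuScript{V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\conv}{{\rm conv}}

\title{A discontinuous entropy function from a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be the one-sided full shift on three symbols. Wolf proved that there is a Lipschitz potential with values in $\bR^2$ whose rotation set is an infinite polygon and whose localized entropy function is discontinuous at the only non-isolated vertex. We give a short proof of this theorem with a new potential of the form $(\phi,\phi^2)$. If the rotation vector of a measure is a vertex, then $\phi$ has variance zero. At an isolated vertex this confines the measure to a single periodic orbit.
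\end{abstract}
\keywords{Rotation set, localized entropy, full shift, Lipschitz potential, discontinuity}
\subjclass[2020]{37A35, 37B10}
\maketitle

\section{Introduction}
Consider a continuous self-map $f$ of a compact metric space $X$ with finite topological entropy, and write $\cM$ for the set of its invariant Borel probability measures. A continuous potential $\Phi:X\to\bR^m$ assigns to each $\mu\in\cM$ the rotation vector $\rv(\mu)=\int\Phi\,d\mu$. These vectors form the rotation set
\[
\cR(\Phi)=\{\rv(\mu):\mu\in\cM\},
\]
which is compact and convex. It is the domain of the localized entropy function
\[
\cH(w)=\cH_\Phi(w)=\sup\{h_\mu(f):\mu\in\cM,\ \rv(\mu)=w\},
\]
where $h_\mu(f)$ is the entropy of $\mu$. The function $\cH$ is concave. It is upper semi-continuous whenever $\mu\mapsto h_\mu(f)$ is, as happens for shift maps. In that case a theorem of Gale, Klee and Rockafellar \cite{GKR} shows that $\cH$ is continuous if $\cR(\Phi)$ is a polytope, and in particular if $m=1$. Continuity for general rotation sets was asserted in \cite{Je,KW}, but Wolf \cite{Wo} showed that it can fail. The purpose of this note is to give a simpler proof of his result (see Example \ref{ex}, Proposition \ref{prop} and Theorem \ref{thm} below).

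\begin{thma}[Wolf]
For the one-sided full shift $f:X\to X$ on three symbols there is a Lipschitz potential $\Phi:X\to\bR^2$ such that:
\begin{enumerate}
\item[(i)] $\cR(\Phi)$ has non-empty interior, and its extreme points form a countably infinite set with exactly one non-isolated point;
\item[(ii)] $\cH$ is discontinuous at this non-isolated extreme point.
\end{enumerate}
\end{thma}

In \cite{Wo} the vertices of the rotation set come from periodic orbits along which the potential varies, so they are averages of several of its values. The rotation set is computed by cutting periodic orbits into blocks and using the density of periodic measures. The measures that realize a vertex are then identified by a long comparison of the masses of cylinders. We avoid both steps by making the potential constant near each of these orbits and placing all of its values on a parabola. The vertices are then exactly the values of the potential, and a measure that realizes a vertex must live on the corresponding level set.

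We keep from \cite{Wo} the underlying mechanism: the orbits of the periodic points $1\cdots12\,1\cdots12\cdots$ have entropy zero, while their rotation vectors converge to that of the subshift $\{0,1\}^\bN$. Strictly convex curves also appear there, both in the construction and in a non-dynamical example of a discontinuous concave function. Potentials that take values in a prescribed convex set, and are constant on cylinders along pieces of periodic orbits, were used by Kucherenko and Wolf \cite[Section 3]{KW} to realize rotation sets.

Two later papers are closely related. Javornik, Winter and Wolf \cite{JWW} transfer the discontinuity to the Lyapunov exponents of a horseshoe, quoting the symbolic result from \cite{Wo}. Hou, Lin and Tian \cite{HLT} characterize the entropy functions of continuous potentials on transitive two-sided subshifts of finite type. Their theorem yields many discontinuous examples, but it rests on an affine selection theorem and does not provide Lipschitz potentials. Our proof uses none of the results of these papers.

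Section \ref{sec:shift} fixes the notation. In Section \ref{sec:ex} we define the potential and prove the theorem. We then observe in Corollary \ref{cor} that a small modification also reproduces the exact entropy values, $0$ and $\log2$, of Wolf's example.

\section{Shift maps}\label{sec:shift}
From now on $\bN=\{1,2,\dots\}$, $X=\{0,1,2\}^\bN$, and $f:X\to X$ is the shift, $f(\xi)_n=\xi_{n+1}$. We fix an arbitrary $\theta\in(0,1)$ and use the metric
\[
d(\xi,\eta)=\theta^{\min\{n\,:\,\xi_n\neq\eta_n\}}\qquad(\xi\ne\eta).
\]
A block is a finite string of symbols. Concatenation is written as juxtaposition, and $1^i$ stands for $i$ consecutive $1$'s. The cylinder $\cC(t)$ consists of the sequences that begin with the block $t$.

We need two textbook facts about entropy, see \cite{Wal}. First, a periodic orbit carries exactly one invariant probability measure, and this measure has entropy zero. Second, the uniform Bernoulli measure $\nu$ on $Y=\{0,1\}^\bN\subset X$ has entropy $\log 2$, and no invariant measure carried by $Y$ has larger entropy.

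We also use that the convex hull $\conv(K)$ of a compact set $K\subset\bR^2$ is compact \cite[Theorem 17.2]{R}. Hence it contains the mean of every probability distribution on $K$.

\section{Construction of the example}\label{sec:ex}
For $k\in\bN$ let $B_k=\{1^i21^j: i,j\ge0,\ i+j=k-1\}$ be the set of cyclic permutations of the block $1^{k-1}2$. Put
\[
O_k=\{ttt\cdots:t\in B_k\}\qquad\text{and}\qquad U_k=\bigcup_{t\in B_k}\cC(tt).
\]
Then $O_k$ is a single periodic orbit contained in $U_k$. We denote its invariant measure by $\mu_k$. In any sequence of $U_k$ the positions of the first two $2$'s differ by exactly $k$. Therefore the sets $U_k$ are pairwise disjoint, and none of them meets $Y$.

\begin{example}\label{ex}
Define $\Phi=(\phi,\phi^2):X\to\bR^2$, where
\[
\phi(\xi)=\begin{cases}
\theta^{2k}&\text{if }\xi\in U_k,\ k\in\bN,\\
0&\text{if $\xi$ lies in no $U_k$.}
\end{cases}
\]
\end{example}

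The values of $\Phi$ are the points $w_k=(\theta^{2k},\theta^{4k})$ and their limit $w_\infty=(0,0)$. They form a compact subset $\cV$ of the parabola $y=x^2$, and $w_\infty$ is the only non-isolated point of $\cV$. Since $\Phi=w_k$ on $O_k$ and $\Phi=w_\infty$ on $Y$, we have
\begin{equation}\label{eq:rv}
\rv(\mu_k)=w_k\qquad\text{and}\qquad\rv(\nu)=w_\infty.
\end{equation}

\begin{proposition}\label{prop}
The potential $\Phi$ is Lipschitz, and $\cR(\Phi)=\conv(\cV)$. This set has non-empty interior, and its set of extreme points is $\cV$.
\end{proposition}
\begin{proof}
Suppose $\phi(\xi)>\phi(\eta)$. Then $\xi\in U_k$ and $\eta\notin U_k$ for some $k$. Membership in $U_k$ depends only on the first $2k$ symbols, so
\[
d(\xi,\eta)\ge\theta^{2k}\ge\phi(\xi)-\phi(\eta).
\]
Thus $\phi$ is Lipschitz. As $\phi$ is bounded, $\phi^2$ is Lipschitz too.

Since $\Phi$ takes values in $\cV$, we have $\cR(\Phi)\subset\conv(\cV)$. The reverse inclusion follows from \eqref{eq:rv} and the convexity of $\cR(\Phi)$. Every extreme point of $\conv(\cV)$ belongs to $\cV$. Conversely, every point of $\cV$ is extreme, because a proper convex combination of distinct points of the parabola lies strictly above the parabola. For the same reason $w_1,w_2,w_3$ are not collinear, so the interior is non-empty.
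\end{proof}

\begin{theorem}\label{thm}
For each $k\in\bN$, the only invariant measure with rotation vector $w_k$ is $\mu_k$. Consequently $\cH(w_k)=0$, whereas $\cH(w_\infty)\ge\log2$. In particular, $\cH$ is discontinuous at $w_\infty$.
\end{theorem}
\begin{proof}
Let $\mu\in\cM$ satisfy $\rv(\mu)=w_k=(s,s^2)$, where $s=\theta^{2k}$. Then
\[
\int(\phi-s)^2\,d\mu=\int\phi^2\,d\mu-2s\int\phi\,d\mu+s^2=0,
\]
so $\mu(U_k)=1$. By invariance, $\mu$-almost every $\xi$ satisfies $f^{n-1}(\xi)\in U_k$ for all $n\in\bN$. In a sequence of $U_k$ the first and the $(k+1)$-st symbol agree. Hence such a $\xi$ has $\xi_n=\xi_{n+k}$ for all $n$. It also begins with a block of $B_k$, so $\xi\in O_k$. Thus $\mu(O_k)=1$, which gives $\mu=\mu_k$ and $\cH(w_k)=0$.

On the other hand, \eqref{eq:rv} gives $\cH(w_\infty)\ge h_\nu(f)=\log 2$. Since $w_k\to w_\infty$, the function $\cH$ is discontinuous at $w_\infty$.
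\end{proof}

Proposition \ref{prop} is part (i) of Wolf's theorem and Theorem \ref{thm} is part (ii), so its proof is complete.

The theorem does not prescribe the size of the jump, but in the example of \cite{Wo} it is exactly $\log 2$. To obtain this value we penalize the distance to a closed set, a standard device in ergodic optimization (see \cite{Je2} for a survey of that field).

\begin{corollary}\label{cor}
There is a Lipschitz potential $\Psi:X\to\bR^2$ such that $\cR(\Psi)=\conv(\cV)$, $\cH_\Psi(w_k)=0$ for all $k\in\bN$, and $\cH_\Psi(w_\infty)=\log2$.
\end{corollary}
\begin{proof}
Let $Z_\infty\supset Y$ be the closed set of sequences that contain at most one $2$, and let $Z=Z_\infty\cup\bigcup_kO_k$. Any limit of points of $O_k$ with $k\to\infty$ lies in $Z_\infty$, so $Z$ is closed. Choose an interior point $c=(c_1,c_2)$ of $\conv(\cV)$, and note that $c_2>c_1^2$. Put
\[
\psi(\xi)=d(\xi,Z)\in[0,1)\qquad\text{and}\qquad\Psi=(1-\psi)\Phi+\psi c.
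\]
Then $\Psi$ is Lipschitz, takes values in $\conv(\cV)$, and equals $\Phi$ on $Z$. The measures $\mu_k$ and $\nu$ are carried by $Z$, so \eqref{eq:rv} holds for $\Psi$ as well. Therefore $\cR(\Psi)=\conv(\cV)$ and $\cH_\Psi(w_\infty)\ge\log 2$.

Now let $\mu\in\cM$ satisfy $\int\Psi\,d\mu=(s,s^2)\in\cV$. The affine function $L(x,y)=y-2sx+s^2$ vanishes at $(s,s^2)$, so
\[
0=\int L\circ\Psi\,d\mu=\int\big((1-\psi)(\phi-s)^2+\psi L(c)\big)\,d\mu.
\]
Since $L(c)=(c_1-s)^2+c_2-c_1^2>0$, we get $\psi=0$ and $\phi=s$ almost everywhere. If $s=\theta^{2k}$, this means $\mu(O_k)=1$, so $\cH_\Psi(w_k)=0$. If $s=0$, it means $\mu(Z_\infty)=1$. In that case the sets $\{\xi\in Z_\infty:\xi_n=2\}$, $n\in\bN$, are pairwise disjoint and all have measure $\mu(\cC(2))$, so they are null. Hence $\mu(Y)=1$ and $h_\mu(f)\le\log2$.
\end{proof}

\end{document}
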